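\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newc\mathcal{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\END}{\mathcal{E}nd}
\newcommand{\codim}{\operatorname{codim}}

\title{Lefschetz hyperplane theorems for Lie algebroids and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

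\begin{document}

\begin{abstract}
We prove Lefschetz hyperplane theorems for the cohomology and for the modules of a Lie algebroid on a projective variety. The range of validity depends only on the ranks of the anchor map and is sharp; the leaves need not be algebraic. For regular foliations and hypersurfaces of large degree we also obtain a Lefschetz theorem in the full classical range, whatever the dimension of the leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and let $D$ be a smooth hyperplane section. By the theorems of Lefschetz, restriction to $D$ is bijective on de Rham cohomology in degrees $<n-1$ and injective in degree $n-1$. For $n\ge 3$ it is also an equivalence between the categories of flat bundles.

This paper determines what survives when one differentiates only along the leaves of a holomorphic foliation or, more generally, along a Lie algebroid $\sL$. This setting includes Poisson cohomology and the cohomology governing deformations of foliations. The topological proofs do not apply as they stand, because the sheaf of first integrals of a foliation is in general not constructible. Moreover, even a general $D$ is usually tangent to some leaves.

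Let $X_r$ be the locus where the anchor $\sL\to\Theta_X$ has rank $r$, and put
\[ \rho=\min\{\,r+\codim X_r \mid X_r\neq\emptyset\,\}.\]
For a regular foliation $\rho$ is the dimension of the leaves. On the open set $D^\circ\subset D$ where $D$ is transversal to $\sL$ there is an induced Lie algebroid $\sL_D$. For a general hyperplane section we prove the following.
\begin{enumerate}
\item If $\sL$ is locally free and $\sE$ is a locally free $\sL$-module, then
\[\HH^i(\sL;\sE)\to \HH^i(\sL_D;\sE|_{D^\circ})\]
is bijective for $i<\rho-1$ and injective for $i=\rho-1$.
\item Restriction from reflexive $\sL$-modules to reflexive $\sL_D$-modules is fully faithful if $\rho\ge2$, and an equivalence if $\rho\ge3$.
\item If $\sL$ is a regular foliation and $D$ has large degree, then restriction to the leafwise K\"ahler forms on the whole of $D$ is bijective on hypercohomology in degrees $<n-1$ and injective in degree $n-1$.
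\end{enumerate}
The bounds for bijectivity in (1) and for equivalence in (2) cannot be improved (Example~\ref{ex.sharp}). In (2) no stability is assumed, and no regularity condition is imposed along $D\setminus D^\circ$. We prove (1) and (2) also for singular $X$ and for complete intersections. As an application, when $\rho\ge 3$ a locally free module and its restriction have the same infinitesimal deformations.

For $\sL=\Theta_X$ these statements are classical, and the proofs build on known techniques.
\begin{itemize}
\item The passage through the formal neighbourhood of $D$ is Grothendieck's method \cite{SGA2}, applied to de Rham cohomology by Hartshorne \cite{Har}.
\item Algebraisation on non-complete varieties goes back to \cite{SGA2,Ray}. The noetherian argument in Lemma~\ref{lem.alg} is of the kind used in \cite{Stacks}.
\item Section~\ref{sec.trans} is a formal counterpart of the splitting theorem for Lie algebroids near a transversal; see \cite{BLM}.
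\item The induction in Section~\ref{sec.large} is the usual derivation of the Lefschetz theorem from Akizuki--Nakano vanishing, with Serre vanishing in its place.
\end{itemize}
The existence of Lie algebroid connections on a given bundle, without flatness, is a related but different problem; see \cite{At} for $\Theta_X$ and \cite{BS} for Lie algebroids.

To our knowledge (1)--(3) have not appeared before for general foliations or Lie algebroids. They answer a natural question rather than a published conjecture, and we prove nothing about a leafwise \emph{hard} Lefschetz theorem.

\subsection{Notation}
The ground field $\K$ is algebraically closed of characteristic $0$, and $\dim\emptyset=-1$. A vector bundle is a locally free coherent sheaf. Once a Cartier divisor $D$ is fixed, $\sI$ is its ideal sheaf and $\sG(k)=\sG\otimes\sO(kD)$.

\section{Transversal divisors}\label{sec.trans}

Let $U$ be a smooth variety. A \emph{Lie algebroid} on $U$ is a coherent sheaf $\sL$ with a $\K$-linear Lie bracket and an $\sO_U$-linear, bracket preserving map $a\colon\sL\to\Theta_U$, such that $[l,gm]=a(l)(g)m+g[l,m]$. We do not require local freeness, so singular foliations are included.

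An \emph{$\sL$-module} is a coherent sheaf $\sE$ with $\K$-linear operators $\nabla_l$, depending $\sO_U$-linearly on $l\in\sL$, such that
\[\nabla_l(ge)=a(l)(g)e+g\nabla_le,\qquad [\nabla_l,\nabla_m]=\nabla_{[l,m]}.\]
If $\sL$ is locally free, $\nabla$ extends to a differential on $\Omega^*(\sL,\sE)=\bigwedge^*\sL^\vee\otimes\sE$. The hypercohomology of this complex is denoted by $\HH^*(\sL;\sE)$.

\begin{definition}
A smooth divisor $D\subset U$ is \emph{transversal} to $\sL$ if the map $\sL|_D\to N_{D/U}$ induced by the anchor is surjective. Its kernel is then denoted by $\sL_D$.
\end{definition}

The sections of $\sL$ whose anchor is tangent to $D$ form a Lie subalgebra containing $\sI\sL$ as an ideal, and $\sL_D$ is the quotient. So $\sL_D$ is a Lie algebroid on $D$, and $\sL$-modules restrict to $\sL_D$-modules. If $f$ is a local equation of $D$, transversality means that near each point of $D$ there is a section
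\begin{equation}\label{eq.ell}
\ell\in\sL\quad\text{with}\quad a(\ell)(f)=1.
\end{equation}

Let $\widehat U$ be the formal completion of $U$ along $D$. Modules over the completion $\widehat\sL$ are defined as above, using coherent sheaves on $\widehat U$.

\begin{lemma}\label{lem.formal}
If $D$ is transversal, restriction is an equivalence from $\widehat\sL$-modules to $\sL_D$-modules. A module is locally free, respectively reflexive, if and only if its restriction is.
\end{lemma}

\begin{proof}
Objects and morphisms glue on both sides, so we may work on an affine open set carrying $f$ and $\ell$ as in \eqref{eq.ell}. Let $A$ be its $f$-adically completed coordinate ring and let $\partial=a(\ell)$.

Let $M$ be a finite $A$-module with a $\K$-linear operator $\delta$ such that $\delta(gm)=\partial(g)m+g\delta m$. The series
\[ \pi(m)=\sum_{j\ge0}\frac{(-f)^j}{j!}\,\delta^jm \]
converges. It satisfies $\delta\pi(m)=0$, $\pi(fm)=0$ and $\pi(m)\equiv m \bmod fM$, and $\pi$ is the identity on $M_0=\ker\delta$. Hence $M_0\cong M/fM$. By completeness, every element of $M$ can be written as $\sum f^jm_j$ with $m_j\in M_0$. Applying $\delta^j$ and reducing modulo $f$ shows that the $m_j$ are unique. Thus
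\[A=A_0[[f]],\qquad M=M_0[[f]]=M_0\otimes_{A_0}A,\qquad \delta=d/df.\]

Apply this to the module $L$ of sections of $\widehat\sL$, with $\delta=[\ell,-]$. If $[\ell,m]=0$, then $a(m)$ commutes with $\partial$. So $a(m)$ preserves $A_0$, and $a(m)(f)\in A_0$. Therefore
\[\ker[\ell,-]=A_0\ell\oplus L',\qquad L'=\{m\in L\mid [\ell,m]=0,\ a(m)(f)=0\}.\]
Reduction modulo $f$ identifies $L'$, as a Lie algebroid over $A_0$, with the sections of $\sL_D$.

For an $L$-module $M$, the action of $L'$ preserves $M_0=\ker\nabla_\ell$, and $M_0$ is the restriction of $M$ to $D$. Conversely, given an $L'$-module $M_0$, let $\ell$ act on $M_0[[f]]$ as $d/df$ and let $L'$ act on the coefficients. Extend this $A$-linearly to $L=A\otimes_{A_0}(A_0\ell\oplus L')$. The curvature is $A$-bilinear and vanishes on generators, so we obtain an $L$-module. The two constructions are functorial and mutually inverse.

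The last assertion holds because $A_0\to A_0[[f]]$ is faithfully flat.
\end{proof}

Now let $\sL$ and $\sE$ be locally free. Write $\Omega^*=\Omega^*(\sL,\sE)$ and let $df\in\sL^\vee$ be the form $l\mapsto a(l)(f)$. If $D$ is transversal, there is an exact sequence of complexes
\begin{equation}\label{eq.K}
0\to\sK^*\to\Omega^*\to\Omega^*(\sL_D,\sE|_D)\to0,\qquad \sK^k=f\,\Omega^k+df\wedge\Omega^{k-1}.
\end{equation}

\begin{lemma}\label{lem.poincare}
The sheaves $\sK^k$ are locally free. For every $m\ge1$ the inclusion of the subcomplex $\sK_m^*=\sI^{m-1}\sK^*$ in $\sK^*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both claims are local and are trivial away from $D$. Let $\iota$ be contraction with a section $\ell$ as in \eqref{eq.ell}, and let $\Omega_0^*=\ker\iota$. Then $\Omega^k=\Omega_0^k\oplus df\wedge\Omega_0^{k-1}$ and
\[\sK^k_m=f^m\Omega^k+f^{m-1}df\wedge\Omega^{k-1}=f^m\Omega_0^k\oplus f^{m-1}df\wedge\Omega_0^{k-1}.\]
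So $\sK_m^*$ is a subcomplex with locally free terms.

The operator $h=f\iota$ preserves every $\sK^*_m$. For $\alpha,\beta\in\Omega_0^*$ we have
\begin{align*}
(\nabla h+h\nabla)(f^m\alpha)&=mf^m\alpha+f^{m+1}\iota\nabla\alpha,\\
(\nabla h+h\nabla)(f^{m-1}df\wedge\beta)&=mf^{m-1}df\wedge\beta+f^mdf\wedge\iota\nabla\beta.
\end{align*}
Thus multiplication by $m$ is null-homotopic on $\sK_m^*/\sK_{m+1}^*$, and this quotient is acyclic for every $m\ge 1$.
\end{proof}

\section{Varieties with small boundary}\label{sec.boundary}

Removing the tangencies of a hyperplane section produces a non-complete variety. We collect the facts on such varieties that we need, with proofs.

\begin{lemma}\label{lem.finite}
Let $W$ be a projective scheme of pure dimension $d$, let $H$ be an ample line bundle on $W$, and let $1\le b\le d$. Let $V\subset W$ be a smooth open set with $\dim(W\setminus V)\le d-b-1$, and let $\sG$ be a vector bundle on $V$. Let $s_0,\dots,s_d\in H^0(W,H^e)$, $e>0$, have no common zero. Then for $i<b$ the graded module
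\[H^i_*(\sG)=\bigoplus_{k\in\mathbb Z}H^i(V,\sG\otimes H^k)\]
is finitely generated over $S=\K[s_0,\dots,s_d]$. In particular it vanishes in degrees $k\ll0$.
\end{lemma}

\begin{proof}
The $s_j$ define a finite map $\varphi\colon W\to\PP^d$. Put $V'=\PP^d\setminus\varphi(W\setminus V)$. The complement of $\varphi^{-1}(V')$ in $V$ has codimension at least $b+1$. By depth, removing it does not change the cohomology of vector bundles in degrees $<b$. Over $V'$ the map $\varphi$ is flat, being a finite map of smooth schemes of the same dimension. Replacing $\sG$ by $\bigoplus_{j=0}^{e-1}\varphi_*(\sG\otimes H^j)|_{V'}$, we may assume $W=\PP^d$ and $H=\sO(1)$.

By depth again, $H^0_*(\sO_V)=S$ and $H^i_*(\sO_V)=0$ for $0<i<b$. Some twist of $\sG^\vee$ is globally generated. Dualising, we get an exact sequence of vector bundles
\[0\to\sG\to\sO_V(k)^{\oplus N}\to\sG'\to0.\]
So $H^0_*(\sG)$ is a submodule of a finite free module, and for $0<i<b$ the module $H^i_*(\sG)$ is a quotient of $H^{i-1}_*(\sG')$. Induction on $i$ concludes the proof.
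\end{proof}

\begin{definition}
Let $1\le c\le n$. A \emph{triple of level $c$} is a triple $(X,U,D)$ such that:
\begin{itemize}
\item $X$ is an integral projective variety of dimension $n$;
\item $U\subset X$ is a smooth open set with $\dim(X\setminus U)\le n-c-1$;
\item $D$ is an effective ample Cartier divisor on $X$, and $D^\circ=D\cap U$ is smooth.
\end{itemize}
\end{definition}

For such a triple and a vector bundle $\sG$ on $U$, Lemma~\ref{lem.finite} gives
\begin{equation}\label{eq.vanish}
H^i(U,\sG(-m))=0\qquad\text{for } i<c \text{ and } m\gg0.
\end{equation}
A hat will denote completion along $D^\circ$.

\begin{lemma}\label{lem.lef}
If $c\ge2$ and $\sG$ is a reflexive sheaf on $U$, then $H^0(U,\sG)\to H^0(\widehat U,\widehat\sG)$ is bijective.
\end{lemma}

\begin{proof}
For a vector bundle, \eqref{eq.vanish} shows that $H^0(\sG)\to H^0(\sG/\sI^m\sG)$ is bijective for $m\gg0$, and we pass to the limit. A reflexive sheaf is the kernel of a map of vector bundles, obtained by dualising a presentation of $\sG^\vee$. Completion and global sections both preserve kernels.
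\end{proof}

\begin{lemma}\label{lem.alg}
If $c\ge3$, every vector bundle $\mathfrak E$ on $\widehat U$ is the completion of a reflexive sheaf on $U$ which is locally free along $D^\circ$.
\end{lemma}

\begin{proof}
We first show that $\mathfrak E(k)$ is globally generated for $k\gg0$. Put $\sE_m=\mathfrak E/\sI^m\mathfrak E$, and let $f$ now be the canonical section of $\sO(1)$. Choose $s_0,\dots,s_{n-1}\in H^0(X,\sO(e))$ without common zeros on $D$, and let $S$ be the polynomial ring on them. Lemma~\ref{lem.finite}, applied to $W=D$ and $b=c-1\ge2$, shows that $H^1_*(\sE_1)$ is a noetherian $S$-module.

The exact sequences
\[0\to\sE_1(-m)\xrightarrow{\ f^m\ }\sE_{m+1}\to\sE_m\to0\]
have $S$-linear connecting maps $\delta_m\colon H^0_*(\sE_m)\to H^1_*(\sE_1)$, homogeneous of degree $-m$. Multiplication by $f$ maps each sequence to the next, so $\delta_{m+1}(fs)=\delta_m(s)$. The images of the $\delta_m$ therefore increase with $m$, and they are constant for $m\ge m_0$.

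Let $m>m_0$ and $s\in H^0(\sE_m(k))$. There is $s'\in H^0(\sE_{m_0}(k-m+m_0))$ with $\delta_{m_0}(s')=\delta_m(s)$. Hence $s-f^{m-m_0}s'$ lifts to $\sE_{m+1}(k)$. When this step is repeated, the corrections tend $\sI$-adically to zero. So every section of $\sE_{m_0+1}(k)$ agrees modulo $\sI$ with a section of $\mathfrak E(k)$. For $k\gg0$ the sheaf $\sE_{m_0+1}(k)$ is globally generated, and by Nakayama's lemma so is $\mathfrak E(k)$.

The kernel of a surjection of vector bundles is a vector bundle. Applying the above twice gives a presentation
\[\widehat\sO(-k')^{\oplus N'}\to\widehat\sO(-k)^{\oplus N}\to\mathfrak E\to0.\]
By Lemma~\ref{lem.lef} the first map is defined on $U$. Its cokernel on $U$ has completion $\mathfrak E$, hence is locally free along $D^\circ$. The double dual of this cokernel is the required sheaf.
\end{proof}

\section{Lefschetz theorems}

We first treat a divisor which is transversal on all of $U$, and then estimate the tangencies of a general hyperplane section.

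\begin{theorem}\label{thm.trans}
Let $(X,U,D)$ be a triple of level $c$, and let $\sL$ be a Lie algebroid on $U$ to which $D^\circ$ is transversal.
\begin{enumerate}
\item If $\sL$ is locally free and $\sE$ is a locally free $\sL$-module, then $\HH^i(\sL;\sE)\to\HH^i(\sL_D;\sE|_{D^\circ})$ is bijective for $i<c-1$ and injective for $i=c-1$.
\item Restriction from reflexive $\sL$-modules to reflexive $\sL_D$-modules is fully faithful if $c\ge2$ and an equivalence if $c\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem.poincare}, $\HH^i(U,\sK^*)=\HH^i(U,\sK_m^*)$ for all $m$, and $\sK^k_m=\sK^k(1-m)$ with $\sK^k$ a vector bundle. For $m\gg0$, \eqref{eq.vanish} gives $H^j(U,\sK^k_m)=0$ for all $k$ and all $j<c$. Hence $\HH^i(U,\sK^*)=0$ for $i<c$, and the claim follows from \eqref{eq.K}.

(2) Restriction preserves reflexivity, by flatness of completion and Lemma~\ref{lem.formal}.

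Suppose $c\ge2$ and let $\sE,\sE'$ be reflexive modules. By Lemma~\ref{lem.formal}, a morphism between their restrictions extends uniquely to a morphism of $\widehat\sL$-modules. By Lemma~\ref{lem.lef}, this extension comes from a unique $\sO_U$-linear map $\phi\colon\sE\to\sE'$. The expression $l\mapsto\nabla'_l\phi-\phi\nabla_l$ is a section of the reflexive sheaf $\HOM(\sL,\HOM(\sE,\sE'))$. Its completion vanishes, so it is zero. This proves full faithfulness.

Suppose $c\ge3$ and let $\sE_0$ be a reflexive $\sL_D$-module. The locus $\Sigma$ where $\sE_0$ is not locally free has codimension at least $3$ in the smooth variety $D^\circ$. So $(X,U\setminus\Sigma,D)$ has level $3$. Reflexive modules and their morphisms extend uniquely across closed sets of codimension at least $2$, by direct image. We may therefore assume that $\sE_0$ is locally free.

Lemma~\ref{lem.formal} extends $\sE_0$ to a locally free $\widehat\sL$-module $\mathfrak E$. By Lemma~\ref{lem.alg}, $\mathfrak E=\widehat\sE$ as a sheaf, with $\sE$ reflexive on $U$ and locally free along $D^\circ$.

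It remains to algebraise the connection. Let $\sP$ be the sheaf of pairs $(\theta,\psi)$, where $\theta\in\Theta_U$ and $\psi$ is a $\K$-linear endomorphism of $\sE$ with $\psi(ge)=\theta(g)e+g\psi(e)$. On the open set $j\colon V\hookrightarrow U$ where $\sE$ is locally free, $\sP$ is the Atiyah bundle of $\sE$. Since $\sE=j_*j^*\sE$, we have $\sP=j_*j^*\sP$. So $\sP$ is coherent and reflexive, and the same holds for $\HOM(\sL,\sP)$.

The connection of $\mathfrak E$ is a section of the completion of $\HOM(\sL,\sP)$. By Lemma~\ref{lem.lef} it comes from a map $\nabla\colon\sL\to\sP$ on $U$. The difference between the symbol of $\nabla$ and the anchor is a section of $\HOM(\sL,\Theta_U)$ with zero completion, so it vanishes. Likewise the curvature of $\nabla$, a section of $\HOM(\bigwedge^2\sL,\END(\sE))$, vanishes. Thus $(\sE,\nabla)$ is an $\sL$-module restricting to $\sE_0$.
\end{proof}

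Let now $X\subset\PP^N$ be integral of dimension $n$, and let $\sL$ be a Lie algebroid on a smooth dense open set $U\subset X$. Let $U_r$ be the locally closed set where the anchor has rank $r$, and define
\[ \rho(\sL)=\min\Big(\{\,r+\codim U_r\mid U_r\ne\emptyset\,\}\cup\{\,n-1-\dim(X\setminus U)\,\}\Big).\]
For $U=X$ this is the number $\rho$ of the introduction.

\begin{theorem}\label{thm.main}
Let $\rho=\rho(\sL)\ge 1$. Let $D$ be a general hyperplane section of $X$, and let $D^\circ\subset D\cap U$ be the locus where $D$ is transversal to $\sL$. Then both conclusions of Theorem~\ref{thm.trans} hold with $c=\rho$. If $n\ge 2$, then moreover $\rho(\sL_D)\ge\rho-1$.
\end{theorem}

\begin{proof}
By Bertini's theorem $D\cap U$ is smooth, and $D$ is integral if $n\ge2$. Let $T=(D\cap U)\setminus D^\circ$, a closed subset of $U$. For $x\in U_r$, the condition $x\in T$ imposes $r+1$ independent linear conditions on the hyperplane. So for general $D$ the set $T\cap U_r$ is empty or has dimension at most $\dim U_r-r-1$. It follows that $\dim T\le n-\rho-1$, and $(X,U\setminus T,D)$ is a triple of level $\rho$.

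Since $T$ has codimension at least $\rho+1\ge2$ in $U$, removing it changes neither the category of reflexive modules nor the cohomology of vector bundles in degrees $<\rho$. In degree $\rho$ the restriction map is injective. Consequently the groups $\HH^i(\sL;\sE)$ with $i<\rho$ do not change, and Theorem~\ref{thm.trans} gives the first assertion.

The anchor of $\sL_D$ has rank $r-1$ on $D^\circ\cap U_r$, and the codimension of this set in $D$ is at least $\codim U_r$. Also $\dim(D\setminus D^\circ)\le n-\rho-1$. Hence $\rho(\sL_D)\ge\rho-1$.
\end{proof}

The theorem can therefore be iterated. Take $1\le j<\rho$ successive general hyperplane sections, removing the tangency locus each time. Then restriction is bijective on cohomology in degrees $<\rho-j$ and injective in degree $\rho-j$. It is fully faithful on reflexive modules, and an equivalence if $j\le\rho-2$.

\begin{corollary}
In the situation of Theorem~\ref{thm.main}, assume that $\sL$ is locally free and $\rho\ge3$. Then a locally free $\sL$-module $\sE$ and the $\sL_D$-module $\sE|_{D^\circ}$ have isomorphic functors of infinitesimal deformations.
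\end{corollary}

\begin{proof}
We use \cite[Theorem 4.4]{BaLeMa}: on a smooth separated scheme of finite type, the deformations of a locally free module $\sE$ over a locally free Lie algebroid $\sL$ are controlled by the Thom--Whitney totalisation of $\Omega^*(\sL,\END(\sE))$ over any affine open cover.

Choose an affine cover of $U\setminus T$ and restrict it to $D^\circ$. Restriction of forms gives a morphism between the two DG-Lie algebras. By Theorem~\ref{thm.trans} it is bijective on $H^0$ and $H^1$ and injective on $H^2$. Such a morphism induces an isomorphism of deformation functors \cite{Man}. The same criterion applies to the restriction from $U$ to $U\setminus T$, computed with a cover refining an affine cover of $U$, since this is bijective on cohomology in degrees $\le2$.
\end{proof}

\begin{example}
Let $\sF\subset\Theta_X$ be a regular foliation with leaves of dimension $p\ge 1$ on a complex projective manifold, so that $\rho=p$. By GAGA and the leafwise Poincar\'e lemma, $\HH^i(\sF;\sO_X)$ is the cohomology of the sheaf of holomorphic first integrals. For the normal bundle $N_\sF$ with its Bott connection, $\HH^i(\sF;N_\sF)$ is the cohomology of the sheaf of transverse vector fields. For $i<p-1$ both groups are determined by the induced foliation on $D^\circ$. For $p\ge3$, every algebraic vector bundle on $D^\circ$ with a flat connection along the leaves extends uniquely to a reflexive $\sF$-module on $X$.
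\end{example}

\begin{example}\label{ex.sharp}
Let $X=\PP^q\times\PP^p$ over $\C$, with $p\ge2$, and let $\sF$ be tangent to the second factor. Let $D$ be a general divisor of bidegree $(1,p+1)$. A nonzero section of $\omega_{D/\PP^q}=\sO_D(1,0)$ gives a leafwise form $\alpha$ of top degree $p-1$ on $D^\circ$, which is automatically closed.

On a general fibre $Y\subset\PP^p$ of $D\to\PP^q$, the class of $\alpha$ is nonzero and of type $(p-1,0)$. So it does not come from $\PP^p$. Hence restriction is not surjective in degree $\rho-1$.

For $p=2$, the module $(\sO_{D^\circ},d+\alpha)$ is a nontrivial flat bundle on $Y$. Every reflexive $\sF$-module is a trivial flat bundle on a general fibre $\PP^2$. So restriction is not an equivalence when $\rho=2$.
\end{example}

\section{Hypersurfaces of large degree}\label{sec.large}

The form $\alpha$ of Example~\ref{ex.sharp} is defined only away from the tangencies. If the tangencies are kept and the degree is large, the dependence on the dimension of the leaves disappears.

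Let $X$ be a smooth projective variety of dimension $n$, with a very ample line bundle $H$. Let $\sF$ be a regular foliation of rank $p\ge 1$, let $\sE$ be a locally free $\sF$-module, and write $\Omega^*=\Omega^*(\sF,\sE)$. For any divisor $D$ define $\sK^*\subset\Omega^*$ by the formula in \eqref{eq.K}. The quotient $\sQ^*=\Omega^*/\sK^*$ is the complex of \emph{leafwise K\"ahler forms} on $D$. On $D^\circ$ it equals $\Omega^*(\sF_D,\sE|_{D^\circ})$.

\begin{theorem}
For $e\gg0$ and general $D\in|eH|$, the map $H^i(X,\Omega^k)\to H^i(D,\sQ^k)$ is bijective for $i+k<n-1$ and injective for $i+k=n-1$. The map
\[\HH^i(\sF;\sE)\to\HH^i(D,\sQ^*)\]
is bijective for $i<n-1$ and injective for $i=n-1$.
\end{theorem}

\begin{proof}
By Serre duality and Serre vanishing, we may choose $e$ so large that
\begin{equation}\label{eq.serre}
H^i(X,\Omega^k(-j))=0\qquad\text{for } i<n,\ j\ge1 \text{ and all } k.
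\end{equation}
It follows that $H^i(D,\Omega^k|_D(-j))=0$ for $i<n-1$ and $j\ge1$.

The tangency locus is the zero set of the section $df$ of the rank $p$ bundle $\sF^\vee|_D(1)$. By the proof of Theorem~\ref{thm.main}, it is empty or has codimension at least $p$ in the smooth divisor $D$. So $df$ is a regular section, and its Koszul complex is exact in degrees $<p$. For $0\le k\le p$, with $\sQ^{-1}=0$, we obtain exact sequences
\begin{gather*}
0\to\sQ^{k-1}(-1)\xrightarrow{\,df\wedge\,}\Omega^k|_D\to\sQ^k\to0,\\
0\to\Omega^k(-1)\to\sK^k\to\sQ^{k-1}(-1)\to0.
\end{gather*}
The first sequence and induction on $k$ give $H^i(\sQ^k(-j))=0$ for $i+k<n-1$ and $j\ge1$. The second sequence and \eqref{eq.serre} then give $H^i(X,\sK^k)=0$ for $i+k<n$. Hence also $\HH^i(X,\sK^*)=0$ for $i<n$. Both assertions follow from the exact sequence $0\to\sK^*\to\Omega^*\to\sQ^*\to0$.
\end{proof}

\end{document}
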